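\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{const}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\def\cB{{\mathcal B}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cZ{{\mathcal Z}}

\title{Hamiltonian cycles in 1-tough triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $1$-tough triangle-free $n$-vertex graph with minimum degree at least $11n/42+C$ is hamiltonian, where $C$ is an absolute constant. For every odd $n\geq 41$, we construct a non-hamiltonian $1$-tough triangle-free $n$-vertex graph with minimum degree greater than $11n/42-11$. So the best coefficient in such a degree condition, previously known to lie between $1/4$ and $1/3$, is $11/42$.

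We also show that above this threshold hamiltonicity is equivalent to a Hall-type condition on independent sets.

\medskip\noindent
{\bf Mathematics Subject Classification:} 05C45, 05C38, 05C35, 05C42.\\
{\bf Keywords:} Hamiltonian cycles, toughness, triangle-free graphs, minimum degree.
\end{abstract}

\section{Introduction}

\subsection{Toughness and cycles in triangle-free graphs}

A connected graph $G$ on at least three vertices is {\em $1$-tough} if $G-S$ has at most $|S|$ components for every nonempty $S\subseteq V(G)$. Chv\'atal~\cite{Ch} observed that all hamiltonian graphs are $1$-tough. The parts of a $1$-tough bipartite graph have equal sizes, so for bipartite graphs the converse holds when the minimum degree $\delta(G)$ exceeds $n/4$.

\begin{thm}[Moon, Moser~\cite{MM}]
Every balanced bipartite graph $G$ on $n\geq 4$ vertices with $\delta(G)>n/4$ is hamiltonian.
\end{thm}

For triangle-free graphs, nearly the same degree yields a $2$-factor.

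\begin{thm}[Bauer, van den Heuvel, Schmeichel~\cite{BHS}]\label{bhs}
Every $1$-tough triangle-free $n$-vertex graph $G$ with $\delta(G)\geq (n+2)/4$ has a $2$-factor. This bound is best possible.
\end{thm}

Paulusma and Yoshimoto~\cite{PY} showed that, with one exception, in a triangle-free graph with this minimum degree each path has all but at most one of its vertices on a cycle. The known conditions for a hamiltonian cycle are much more restrictive. A theorem of Brandt~\cite{Br} implies that $\delta(G)>n/3$ suffices, and the following is a degree sum version.

\begin{thm}[Li, Wei, Yu, Zhu~\cite{LWYZ}]
If every three independent vertices of a $1$-tough triangle-free $n$-vertex graph $G$ have degree sum at least $n$, then $G$ is hamiltonian.
\end{thm}

The gap between $n/4$ and $n/3$ is recorded in the survey of Bauer, Broersma and Schmeichel~\cite{BBS}.

\begin{prob}\label{problem}
What minimum degree forces a $1$-tough triangle-free $n$-vertex graph to be hamiltonian?
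\end{prob}

The construction below shows that the answer is not $n/4$.

\begin{const}\label{example}
Fix integers $s\geq 1$ and $j\geq 0$. Take disjoint sets with sizes
\[
\begin{gathered}
|A_1'|=|A_1''|=2s,\qquad |B_1|=|X_1|=4s,\qquad |A_i|=|B_i|=|X_i|=3s\ \ (i=2,3),\\
|X_0|=s+j,\qquad |I|=11s+j-1.
\end{gathered}
\]
Put $A_1=A_1'\cup A_1''$ and $X=X_0\cup X_1\cup X_2\cup X_3$. The graph $G(s,j)$ on the union of these sets consists of all edges between the following pairs of sets:
\[
(I,X),\quad (A_1',A_2),\quad (A_2,A_3),\quad (A_3,A_1''),
\]
and, for $i=1,2,3$, $(A_i,B_i)$, $(A_i,X_i)$ and $(B_i,X-X_i)$.
\end{const}

\begin{thm}\label{lower}
The graph $G(s,j)$ is triangle-free, $1$-tough and not hamiltonian. It has $42s+2j-1$ vertices and minimum degree $11s$. In particular, for every odd $n\geq 41$ there is a non-hamiltonian $1$-tough triangle-free $n$-vertex graph with minimum degree greater than $11n/42-11$.
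\end{thm}

Our main result is that Example~\ref{example} is extremal up to an additive constant.

\begin{thm}\label{main}
Let $C=10^{12}$. Every $1$-tough triangle-free $n$-vertex graph $G$ with $\delta(G)\geq 11n/42+C$ is hamiltonian.
\end{thm}

Thus the best coefficient of $n$ in Problem~\ref{problem} is $11/42$. For odd $n$, the threshold is $11n/42+O(1)$. We make no attempt to optimize $C$.

\subsection{A Hall-type condition}

For $S\subseteq V(G)$, let $N(S)$ be the set of vertices that have a neighbor in $S$. If $S$ is independent, then its vertices are isolated in $G-N(S)$, and there is a further component unless $S\cup N(S)=V(G)$. So every $1$-tough $n$-vertex graph has the following property:
\begin{equation}\label{hall}
\parbox{13cm}{\em Each nonempty independent set $S$ satisfies $|N(S)|\geq |S|$, with equality only if $|S|=n/2$.}
\end{equation}
This is the only consequence of toughness that we need. Theorem~\ref{main} is a special case of the next statement.

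\begin{thm}\label{mainhall}
Let $G$ be a triangle-free $n$-vertex graph with $\delta(G)\geq 11n/42+C$. Then $G$ is hamiltonian if and only if it satisfies~\eqref{hall}.
\end{thm}

\subsection{Crossing}

Our method shares its use of crossings with the proof by Kostochka, Luo and Zirlin~\cite{KLZ} of a conjecture of Jackson on cycles in bipartite graphs. There, two vertices with many neighbors on a cycle are shown to {\em cross}, and a crossing allows one to reroute the cycle. If no rerouting helps, then counting the neighbors of three vertices gives the degree bound. Their extremal graph, like Example~\ref{example}, contains three complete bipartite graphs of which a cycle can cover only two.

We apply a crossing argument to the two ends of an edge, whose neighborhoods are disjoint because there are no triangles, and we count along a matching rather than a cycle. The crossings divide the graph into boundedly many pieces. Either one walk visits all the pieces, or three of them obstruct every such walk, and counting neighbors in those three gives the constant $11/42$.

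Some other ingredients are borrowed. Splitting a dense graph into highly connected pieces and then linking them is a standard technique; see for instance~\cite{KLOS}. In Lemma~\ref{walk} we orient the pieces as in the $2$-SAT algorithm of Aspvall, Plass and Tarjan~\cite{APT}. The second half of Lemma~\ref{tripartite} adapts Graver's argument for triangles in tripartite graphs (see~\cite{BES}). The only results used without proof are the theorems of Hall, K\H{o}nig and Dilworth.

\medskip
Section~2 develops the basic facts on crossing edges. In Section~3 we define the pieces, called classes, and find a walk through them. Theorems~\ref{mainhall} and~\ref{lower} are proved in Section~4.

\section{Crossing edges and their properties}

In Sections~2 and~3, $G$ is a triangle-free graph on an $n$-element set $V$ that satisfies~\eqref{hall} and has $\delta:=\delta(G)\geq 11n/42+C$. We set
\[
L=10^6,\qquad k=10^7,\qquad K=10^{11},\qquad c=2\delta-n/2,
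\]
so that $c\geq n/42+2C$. For an edge $uv$, let $U(uv)=N(u)\cup N(v)$. This union is disjoint, so $|U(uv)|\geq n/2+c$. In particular, $G$ is connected.

\begin{definition}
A {\bf cover} of $G$ is a collection of disjoint cycles containing every vertex, where an edge taken twice is allowed as a cycle of length $2$. Two disjoint edges $uv$ and $ab$ {\bf cross} if $ua,vb\in E(G)$ or $ub,va\in E(G)$.
\end{definition}

Orienting the cycles of a cover gives a permutation $\pi$ of $V$ with $u\pi(u)\in E(G)$ for all $u$, and every such permutation gives a cover. Suppose two crossing edges lie on different cycles of a cover. Replacing one copy of each by the two edges of the crossing turns these cycles into one cycle on the same vertices. We call this operation a {\em merge}.

\begin{lem}\label{cross}
Let $M$ be a matching that misses $r$ vertices, and let $uv\in E(G)$. Suppose $p$ edges of $M$ have both ends in $U(uv)$ and $q$ edges of $M$ have no end in $U(uv)$. Then $p-q\geq c-r/2$. If $r\leq L$, then $uv$ crosses at least $n/42+C$ edges of $M$.
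\end{lem}

\begin{proof}
We have $n/2+c\leq |U(uv)|\leq r+|M|+p-q=n/2+r/2+p-q$. Since $G$ is triangle-free, an edge that has both ends in $U(uv)$ and is disjoint from $uv$ crosses $uv$. At most two edges of $M$ meet $uv$.
\end{proof}

\begin{lem}\label{cover}
$G$ has a cover in which all but at most $231$ vertices lie on $2$-cycles.
\end{lem}

\begin{proof}
For $S\subseteq V$, the set $S_0=S-N(S)$ is independent and $N(S_0)\subseteq N(S)-S$. Hence
\begin{equation}\label{surplus}
|N(S)|-|S|\geq |N(S_0)|-|S_0|\geq 0.
\end{equation}
By Hall's Theorem, $G$ has a cover. Choose one with the most $2$-cycles. Let $M$ be the matching formed by its $2$-cycles, and let $V_0=V-V(M)$. The cycles in $V_0$ are odd, since an even cycle can be split into $2$-cycles. No edge joins two of them, since their union would then have a perfect matching. None has a chord, since it would then split into a shorter odd cycle and a nonempty matching.

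So for each edge $e$ of $G[V_0]$, the set $U(e)$ has at least $2\delta-4$ vertices in $V(M)$. Thus $e$ crosses at least $2\delta-4-|M|\geq n/42$ edges of $M$.

Suppose $ab\in M$ crosses two disjoint edges $e,e'$ of $G[V_0]$. Pick $u\in e$ adjacent to $a$ and $v\in e'$ adjacent to $b$. If $e$ and $e'$ lie on different cycles, then these cycles together with $a$ and $b$ have a perfect matching containing $ua$ and $bv$, a contradiction.

Now let $e$ and $e'$ lie on the same cycle $Q$, with at least four vertices strictly between them on each side. One $u,v$-path in $Q$ has even length, and so forms an odd cycle with the path $uabv$. The interior of the other has an even number of vertices, at least four. We lose one $2$-cycle and gain at least two, again a contradiction.

Therefore each edge of $M$ crosses at most $11$ edges of $G[V_0]$. This gives $|V_0|\cdot n/42\leq 11n/2$.
\end{proof}

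Fix such a cover, with $M$ and $V_0$ as above, and let $\pi_0$ be a corresponding permutation. For $u\in V(M)$, the {\em conjugate} of $u$ is its partner $\bar u=\pi_0(u)$ in $M$.

\begin{definition}
Let $D$ be the digraph on $V$ with an arc $u\to w$ whenever $u\pi_0(w)\in E(G)$. Loops are included, so $u$ has $d(u)$ out-neighbors.
\end{definition}

For $u,w\in V(M)$ we have
\begin{equation}\label{skew}
u\to w\quad\Longleftrightarrow\quad u\bar w\in E(G)\quad\Longleftrightarrow\quad \bar w\to\bar u.
\end{equation}

\begin{lem}\label{return}
\begin{enumerate}
\item[(i)] If $G$ has no independent set of size $n/2$, then $D$ is strongly connected.
\item[(ii)] If $Y$ is an independent set of size $n/2$, then $M$ is a perfect matching between $Y$ and $V-Y$, no arc of $D$ leaves $Y$, and $D[Y]$ is strongly connected.
\item[(iii)] Every shortest directed path between two vertices of $D$ has length at most $84$.
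\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be a nonempty set that no arc leaves. Then $N(S)\subseteq\pi_0(S)$, so $|N(S)|\leq |S|$. If $S_0=S-N(S)$ is nonempty, then~\eqref{surplus} and~\eqref{hall} give $|S_0|=n/2$. Otherwise $N(S)=S$, and $S=V$ since $G$ is connected. This proves (i).

In (ii), $\pi_0$ exchanges $Y$ and $V-Y$. So the cover has no odd cycles, and no arc leaves $Y$. A nonempty $S\subseteq Y$ that no arc leaves is independent with $|N(S)|\leq|S|$, so $S=Y$ by~\eqref{hall}.

For (iii), consider an arc $u\to w$ and let $v=\pi_0(w)$. Each edge of $M$ crossing $uv$ can be written as $a\bar a$ with $ua,v\bar a\in E(G)$, and then $u\to\bar a\to w$. So by Lemma~\ref{cross}, every arc has at least $n/42$ such midpoints. On a shortest path, two nonconsecutive arcs have no common midpoint. Thus each vertex is a midpoint for at most two arcs of the path, and the length is at most $2n/(n/42)$.
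\end{proof}

\section{Classes and their properties}

Let $J$ be the graph on $V(M)$ in which distinct $u,w$ are adjacent if $u\to w$ and $w\to u$. If $uw\in E(J)$, then $u\bar u$ and $w\bar w$ cross. Conversely, every edge of $M$ crossing $u\bar u$ contains a $J$-neighbor of $u$. So $\delta(J)\geq n/42+C$. By~\eqref{skew}, conjugation is an automorphism of $J$.

\begin{claim}\label{split}
There is $W\subseteq V(M)$ with $\overline W=W$ and $|W|\leq 84k$ such that every component of $J-W$ is $k$-connected.
\end{claim}

\begin{proof}
Start with $W=\emptyset$. While a component of $J-W$ has a separating set $S$ with $|S|<k$, add $S\cup\overline S$ to $W$. As long as at most $C/2$ vertices have been deleted, each component has more than $n/42+C/2$ vertices. So there are at most $42$ components, and deleting $\overline S$ cannot erase one. Each step therefore increases the number of components, and there are at most $41$ steps.
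\end{proof}

\begin{definition}
The {\bf classes} are the vertex sets of the components of $J-W$. Let $\cR$ be the digraph on the classes with an arc from $T$ to $T'\neq T$ if $D$ has $k$ vertex-disjoint arcs from $T$ to $T'$. We write $T\succeq T'$ if $T'$ is reachable from $T$ in $\cR$, allowing $T=T'$.
\end{definition}

There are at most $42$ classes. The conjugate $\overline T$ of a class $T$ is a class, possibly $T$ itself. By~\eqref{skew}, $TT'$ is an arc of $\cR$ if and only if $\overline{T'}\,\overline T$ is. Hence
\begin{equation}\label{skewR}
T\succeq T'\quad\Longleftrightarrow\quad\overline{T'}\succeq\overline T.
\end{equation}

Suppose $T\neq T'$ and $TT'$ is not an arc of $\cR$. By K\H{o}nig's Theorem, fewer than $k$ vertices meet all arcs of $D$ from $T$ to $T'$. Let $W'$ consist of these vertices, for all such pairs, together with their conjugates. Then
\[
|V_0|+|W|+|W'|\leq 231+84k+2\cdot42^2k<K.
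\]
Put $T^\circ=T-W'$, which is nonempty, and let $m(T)$ be the number of edges of $M$ meeting $T^\circ$. By construction,
\begin{equation}\label{clean}
\mbox{\em if $T\neq T'$ and $D$ has an arc from $T^\circ$ to $(T')^\circ$, then $TT'$ is an arc of $\cR$.}
\end{equation}

A family of classes is {\em closed} if no arc of $\cR$ leaves it. It is {\em one-sided} if $\overline T$ is outside the family whenever $T$ is in it. A {\em chain} is a family whose members are pairwise comparable under $\succeq$.

\begin{claim}\label{count}
\begin{enumerate}
\item[(i)] For $u\in T^\circ$, at most $m(T)-(c-K)$ edges of $M$ have no end in $U(u\bar u)$.
\item[(ii)] If $T'\notin\{T,\overline T\}$, then $\cR$ has an arc from $\{T,\overline T\}$ to $\{T',\overline{T'}\}$.
\item[(iii)] The classes of a nonempty closed family contain at least $\delta-K$ vertices in total. Any two nonempty closed subfamilies of a one-sided family intersect.
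\end{enumerate}
\end{claim}

\begin{proof}
An edge of $M$ with both ends in $U(u\bar u)$ is $u\bar u$ or contains a $J$-neighbor of $u$, so it meets $T\cup W$. There are at most $m(T)+|W|+|W'|$ such edges. Now (i) follows from Lemma~\ref{cross}.

If (ii) fails, then by conjugation $\cR$ has no arc between the two pairs in either direction. So we may assume $m(T)\leq m(T')$. Take $u\in T^\circ$. By~\eqref{skew} and~\eqref{clean}, no edge of $M$ meeting $(T')^\circ$ has an end in $U(u\bar u)$. This contradicts (i).

For (iii), take $T$ in a closed family and $u\in T^\circ$. By~\eqref{clean}, every out-neighbor of $u$ outside $V_0\cup W\cup W'$ lies in a class of the family. This gives the first statement. A one-sided family contains at most $n/2<2(\delta-K)$ vertices, which gives the second.
\end{proof}

The next lemma is the source of the constant $11/42$.

\begin{lem}\label{tripartite}
Let $\gamma>0$, and let $A_1,A_2,A_3$ be disjoint nonempty sets of vertices in a triangle-free graph. Suppose that for each $i$, every vertex of $A_i$ has at most $|A_i|-\gamma$ non-neighbors in the union of the other two sets. Then $|A_1|+|A_2|+|A_3|\geq 10\gamma$.
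\end{lem}

\begin{proof}
Let $m_i=|A_i|$, where $m_1\geq m_2\geq m_3$. Take $a_3\in A_3$, and suppose it has $r_1$ non-neighbors in $A_1$ and $r_2$ in $A_2$. Since $r_1+r_2\leq m_3-\gamma$, it has neighbors $a_1\in A_1$ and $a_2\in A_2$. Neither has a common neighbor with $a_3$, so
\[
m_2-r_2\leq m_1-\gamma\qquad\mbox{and}\qquad m_1-r_1\leq m_2-\gamma.
\]
Adding these gives $r_1+r_2\geq2\gamma$. Thus $m_2\geq m_3\geq 3\gamma$, and it suffices to show that $m_1\geq m_3+\gamma$.

Suppose not. Then every vertex of each set has fewer than $m_3$ non-neighbors in the other two sets, and so has a neighbor in both. Take indices modulo $3$, and let $g_i$ be the least number of non-neighbors in $A_{i+1}$ of a vertex of $A_i$. Choose $a\in A_i$ attaining $g_i$, and a neighbor $a'\in A_{i-1}$ of $a$. Then $a'$ has at least $m_{i+1}-g_i$ non-neighbors in $A_{i+1}$ and at least $g_{i-1}$ in $A_i$. Hence
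\[
m_{i+1}-g_i+g_{i-1}\leq m_{i-1}-\gamma.
\]
Summing over $i$ gives $0\leq-3\gamma$, a contradiction.
\end{proof}

\begin{definition}
Classes $B_1,B_2,B_3$ form a {\bf triad} if for all $i\neq j$, neither $B_j$ nor $\overline{B_j}$ is reachable from $B_i$.
\end{definition}

\begin{lem}\label{triad}
There are no triads. Consequently, every closed one-sided family can be partitioned into two chains, possibly empty.
\end{lem}

\begin{proof}
Suppose $B_1,B_2,B_3$ form a triad. Then $B_i\not\succeq\overline{B_i}$ for each $i$, since otherwise Claim~\ref{count}(ii) would give $B_i\succeq B_j$ or $B_i\succeq\overline{B_j}$ for $j\neq i$. In particular, the six classes $B_i,\overline{B_i}$ are distinct.

Let $\cS_i$ be the family of classes reachable from $B_i$. If $B_i\succeq T$ and $B_j\succeq\overline T$, where possibly $i=j$, then $B_i\succeq\overline{B_j}$ by~\eqref{skewR}, which is impossible. So $\cS_1\cup\cS_2$ is one-sided. By Claim~\ref{count}(iii), the closed family $\cI=\cS_1\cap\cS_2$ is nonempty and contains at least $\delta-K$ vertices. These vertices lie on distinct edges of $M$. Moreover, $\cI$ contains none of the six classes above. Therefore
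\begin{equation}\label{small}
m(B_1)+m(B_2)+m(B_3)\leq n/2-\delta+K.
\end{equation}

Let $A_i=(\overline{B_i})^\circ$, so that $|A_i|=m(B_i)$. Suppose $a\in A_i$ and $a'\in A_j$ are nonadjacent, where $i\neq j$. By~\eqref{skew} and~\eqref{clean}, an edge of $G$ from $B_i^\circ$ to $A_j\cup B_j^\circ$ would give an arc of $\cR$ from $B_i$ to $B_j$ or $\overline{B_j}$. So there is no such edge, and the same holds with $i$ and $j$ exchanged. Hence the edge $a'\overline{a'}$ has no end in $U(a\bar a)$.

By Claim~\ref{count}(i), the sets $A_1,A_2,A_3$ satisfy the hypothesis of Lemma~\ref{tripartite} with $\gamma=c-K$. Combining that lemma with~\eqref{small}, we obtain
\[
10(2\delta-n/2-K)\leq n/2-\delta+K.
\]
Thus $\delta\leq 11n/42+K$, a contradiction.

Three pairwise incomparable members of a closed one-sided family would form a triad. So the second statement follows from Dilworth's Theorem, applied after identifying classes in the same strong component of $\cR$.
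\end{proof}

\begin{lem}\label{walk}
\begin{enumerate}
\item[(i)] $\cR$ has a directed walk that contains $T$ or $\overline T$ for every class $T$.
\item[(ii)] If $Y$ is an independent set of size $n/2$, then $\cR$ has two directed walks that together contain $T$ or $\overline T$ for every class $T$. The classes of the first lie in $Y$, those of the second lie in $V-Y$, and the last class of the first is conjugate to the first class of the second.
\end{enumerate}
All these walks can be chosen with at most $1800$ terms.
\end{lem}

\begin{proof}
A sequence $T_1\succeq T_2\succeq\dots$ of at most $43$ classes can be filled in to a walk with at most $42\cdot41+1<1800$ terms. So it is enough to find such sequences.

For (i), number the strong components of $\cR$ so that arcs between different components go from higher to lower numbers. Let $\varphi(T)$ be the number of the component containing $T$, and put
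\[
\cB=\{T:\varphi(T)<\varphi(\overline T)\},\qquad \cZ=\{T:\varphi(T)=\varphi(\overline T)\}.
\]
The family $\cB$ is one-sided. It is also closed: if $T\in\cB$ and $T\succeq T'$, then~\eqref{skewR} gives $\varphi(T')\leq\varphi(T)<\varphi(\overline T)\leq\varphi(\overline{T'})$. By Claim~\ref{count}(ii), any two members of $\cZ$ are reachable from each other.

If $\cZ\neq\emptyset$, let $\cT=\cZ$. Otherwise, let $\cT$ be the strong component in $\cB$ with the highest number. In both cases $\cB'=\cB-\cT$ is closed and one-sided, and $\cB'\cup\cT$ contains a member of every conjugate pair.

Fix $T\in\cT$. Neither $T$ nor $\overline T$ lies in $\cB'$. So for $B\in\cB'$, by~\eqref{skewR}, $\overline B$ is reachable from neither of them. By Claim~\ref{count}(ii), $B$ is reachable from at least one of them. Thus the families
\[
\cQ=\{B\in\cB':T\not\succeq B\},\qquad \cQ'=\{B\in\cB':\overline T\not\succeq B\}
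\]
are disjoint. Two incomparable members of $\cQ$ would form a triad with $T$, so $\cQ$ is a chain. Likewise, $\cQ'$ is a chain. If $B\in\cB'$ reaches a member of $\cQ$, then $B\in\cQ$, and the same holds for $\cQ'$. In particular, no member of $\cQ$ is comparable with a member of $\cQ'$.

We claim that $\cB'$ has a partition into chains $\cL\supseteq\cQ'$ and $\cL'\supseteq\cQ$. Start with any partition into two chains, given by Lemma~\ref{triad}. If $\cQ=\cQ'=\emptyset$, we are done. Otherwise, by symmetry assume $\cQ\neq\emptyset$. Let $Q\in\cQ$ be reachable from all members of $\cQ$, and let $\cL_0$ be the chain containing $Q$. Every member of $\cL_0-\cQ$ is reachable from $Q$. So $\cL'=\cL_0\cup\cQ$ is a chain, and it is disjoint from $\cQ'$. The rest of $\cB'$ is a chain $\cL$, as claimed.

Now $T\succeq B$ for all $B\in\cL$. For $B\in\cL'$ we have $\overline T\succeq B$, that is, $\overline B\succeq T$. So the conjugates of the members of $\cL'$, followed by the members of $\cT$ and then those of $\cL$, can be listed as the required sequence.

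For (ii), Lemma~\ref{return}(ii) shows that each class lies in $Y$ or in $V-Y$, and that the classes in $Y$ form a closed one-sided family. By Lemma~\ref{triad}, this family is the union of two nonempty chains, which may coincide. By Claim~\ref{count}(iii), some class $I$ is reachable from the last members of both. Append $I$ to both sequences, and then reverse and conjugate the second.
\end{proof}

\section{Proofs of Theorems~\ref{mainhall} and~\ref{lower}}

\noindent{\em Proof of Theorem~\ref{mainhall}}. A hamiltonian graph is $1$-tough and so satisfies~\eqref{hall}. For the converse, let $G$ be as in Sections~2 and~3. If $G$ has no independent set of size $n/2$, take the walk from Lemma~\ref{walk}(i). If it has such a set $Y$, take the two walks from Lemma~\ref{walk}(ii).

\medskip
{\bf Step 1}: {\em A cover that links the classes.} We turn each walk $T_1,\ldots,T_t$ into a directed cycle of $D$, in three rounds. When there are two walks, each round is completed for both before the next begins. Call a vertex {\em used} if it or its conjugate has already been chosen. There will always be fewer than $L$ used vertices.

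First, choose distinct $y_1\in T_1$ and $x_t\in T_t$, and a directed path of length at most $84$ from $x_t$ to $y_1$. Such a path exists by Lemma~\ref{return}. In the case of two walks, the path for the first lies in $Y$. For the second, we obtain a path in $V-Y$ by applying~\eqref{skew} to a path in $Y$.

Second, for $1\leq i<t$ choose an arc $x_i\to y_{i+1}$ from $T_i$ to $T_{i+1}$ with both ends unused. This is possible since there are $k>L$ disjoint such arcs. Its ends are not conjugate, since $G$ has no loops. Call the edges $x_i\overline{x_i}$ and $y_{i+1}\overline{y_{i+1}}$ of $M$ {\em marked}.

Third, for $1\leq i\leq t$ join $y_i$ to $x_i$ by a shortest path in $J[T_i]$ among those whose internal vertices are unused. After the used vertices other than $y_i$ and $x_i$ are deleted, $J[T_i]$ remains connected and has minimum degree at least $n/42$. Each vertex is adjacent to at most three vertices of a shortest path, so this path has at most $126$ vertices. It is also a directed path in $D$.

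We obtain one directed cycle or two disjoint ones, each with at most $85+1800\cdot126<227000$ vertices. Let $V_1$ consist of $V_0$ and all used vertices. Then $|V_1|\leq231+4\cdot227000<L$.

Set $\pi(u)=\pi_0(w)$ for each arc $u\to w$ of these cycles, and $\pi(u)=\pi_0(u)$ for every vertex $u$ not on them. By the definition of $D$, the permutation $\pi$ gives a cover. The edges of $M$ outside $V_1$ are $2$-cycles of this cover; denote their set by $M_0$. For $i<t$, neither $\overline{x_i}$ nor $\overline{y_{i+1}}$ lies on the directed cycles. Hence
\begin{equation}\label{link}
\mbox{\em $\overline{x_i}\,x_i\,\overline{y_{i+1}}\,y_{i+1}$ is a path on a cycle of the cover.}
\end{equation}

\medskip
{\bf Step 2}: {\em Reducing to boundedly many cycles.} For any perfect matching $M'$ of $G-V_1$, the union $M_0\cup M'$ is a cover of $G-V_1$, where common edges form $2$-cycles. Choose $M'$ so that this cover has the fewest cycles. Then crossing edges of $M'$ lie on the same cycle, since a merge would give a better choice. By Lemma~\ref{cross}, each cycle contains at least $n/42$ edges of $M'$, so there are at most $21$ cycles.

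Substitute these cycles for the $2$-cycles of $M_0$. The resulting cover of $G$ has at most $L+21$ cycles, contains every edge of $M_0$, and still satisfies~\eqref{link}. From now on we perform only merges. There are at most $L+21$ of them, and so at most $2(L+21)$ edges of $M_0$ are ever removed.

\medskip
{\bf Step 3}: {\em Merging.} As long as two different cycles contain crossing edges, both unmarked, merge them. When this is no longer possible, let $M_1$ be the set of edges of $M_0$ that remain in the cover.

For each class $T$, at most $L+4(L+21)<k$ vertices of $T$ are missed by $M_1$. So $T\cap V(M_1)$ induces a connected subgraph of $J$. Adjacent vertices of this subgraph lie on crossing edges of $M_1$, and hence on the same cycle. Therefore a single cycle $Z_T$ contains all edges of $M_1$ that meet $T$. Clearly $Z_T=Z_{\overline T}$.

Every cycle of the current cover is of this form. Indeed, the marked edges are pairwise disjoint and do not lie on $2$-cycles, so every cycle has an unmarked edge $e$. By Lemma~\ref{cross}, $e$ crosses more than $C$ edges of $M$. One of them belongs to $M_1$ and avoids $W$, and it lies on the same cycle as $e$.

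Finally, consider the marked edges $u\bar u$ one at a time, and let $T$ be the class of $u$. Suppose $u$ is not on the cycle that now contains $V(Z_T)$. Since $\delta(J)>C$, the vertex $u$ has a $J$-neighbor $w\in T$ such that $w\bar w$ belongs to $M_1$ and is still in the cover. Merge along $u\bar u$ and $w\bar w$. This removes no other marked edge.

Vertices on a common cycle stay on a common cycle under merges. So at the end, by~\eqref{link}, $V(Z_{T_i})$ and $V(Z_{T_{i+1}})$ lie on the same cycle for all consecutive classes $T_i,T_{i+1}$ of a walk. By Lemma~\ref{walk} and the equality $Z_T=Z_{\overline T}$, one cycle now contains every $V(Z_T)$. This cycle is hamiltonian. \qed

\bigskip
\noindent{\em Proof of Theorem~\ref{lower}}. Let $G=G(s,j)$, $A=A_1\cup A_2\cup A_3$, $B=B_1\cup B_2\cup B_3$, and $H=G[A\cup B]$. We have $|A|=|B|=10s$ and $|X|=|I|+1=11s+j$, so $G$ has $42s+2j-1$ vertices. The vertices of $A$ have degree $11s$, those of $B\cup I$ have degree $11s+j$, and those of $X$ have degree at least $21s-1$.

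The graph $H$ is the blow-up of a $5$-cycle on $B_1,A_1',A_2,A_3,A_1''$, with $B_2$ joined only to $A_2$ and $B_3$ joined only to $A_3$. So $H$ is triangle-free. The vertices of $I$ are isolated in $G-X$, and each vertex of $X$ has an independent neighborhood. Hence $G$ is triangle-free.

Suppose $G$ has a hamiltonian cycle. Deleting $X$ leaves at most $|X|$ paths, and $|X|-1$ of them are the vertices of $I$. So $H$ has a hamiltonian path. If $B_i$ contains no end of this path, then the path has $2|B_i|=|A_i\cup B_i|$ edges inside $A_i\cup B_i$, which is impossible. So each of $B_1,B_2,B_3$ contains an end, a contradiction.

Next we show that $G-b$ is hamiltonian for every $b\in B$. Let $b\in B_i$ and $\{h,i,\ell\}=\{1,2,3\}$. There are disjoint edges $a_ha$ and $a'a_\ell$ with $a_h\in A_h$, $a,a'\in A_i$ and $a_\ell\in A_\ell$. The complete bipartite graph on $A_i\cup(B_i-b)$ has a hamiltonian $a,a'$-path. Extend it through $a_h$ to cover $A_h\cup B_h$, and through $a_\ell$ to cover $A_\ell\cup B_\ell$. This gives a hamiltonian path of $H-b$ with ends in $B_h$ and $B_\ell$. Join the ends to distinct vertices of $X$, and connect these two by a hamiltonian path of $G[X\cup I]$.

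Now suppose $S\neq\emptyset$ and $G-S$ has more than $|S|$ components. For every $b\in B$, since $G-b$ is hamiltonian, $b$ must be an isolated vertex of $G-S$. Thus $S\supseteq N(B)=A\cup X$. But then $G-S$ has at most $|B|+|I|<|S|$ vertices, a contradiction. So $G$ is $1$-tough.

Given an odd $n\geq41$, write $n+1=42s+2j$ with $0\leq j\leq20$. Then $11s\geq 11(n-39)/42>11n/42-11$. \qed

\bigskip
\noindent{\Large\bf Concluding remarks.}

\medskip
1. Theorem~\ref{mainhall} gives a polynomial-time test for hamiltonicity, and for $1$-toughness, of triangle-free graphs with $\delta\geq11n/42+C$. If $G$ has no cover, then it fails~\eqref{hall}. Otherwise, form $D$ from any cover. Then~\eqref{hall} fails exactly when some strong component of $D$ with no outgoing arc is an independent set of $G$ with fewer than $n/2$ vertices.

\medskip
2. We have not determined the best additive constant in Theorem~\ref{main}. Does $\delta>11(n+1)/42$ suffice for large $n$? The graphs $G(s,0)$ show that this would be sharp, and the Petersen graph shows that some restriction on $n$ is needed.

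\medskip
3. All graphs in Example~\ref{example} have odd order. We leave open whether the coefficient $11/42$ can be lowered when $n$ is even.

\end{document}
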